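\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\co}{\mathfrak{o}}
\newcommand{\cO}{\mathfrak{O}}
\newcommand{\ty}{\mathfrak{t}}
\newcommand{\cus}{\mathbf{cus}}
\newcommand{\sps}{\mathbf{ss}}
\newcommand{\sns}{\mathbf{sns}}
\newcommand{\ind}{\mathrm{Ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[Tensor product multiplicities for $\GL_2$ and $\GU_2$]{A short proof of the multiplicity bounds for tensor products of regular characters of $\GL_2$ and $\GU_2$ over finite principal ideal local rings}
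\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a finite principal ideal local ring of odd residue characteristic. Gupta, Hassain and Singla bounded the multiplicities in tensor products of regular representations of $\GL_2(R)$ and $\GU_2(R)$ in terms of the types of the representations. We give a short proof of their theorem. It needs neither the construction of the regular representations nor any enumeration of double cosets, and it does not depend on the parity of the length of $R$.

The proof also gives more: the tensor product of a cuspidal representation with any irreducible representation is multiplicity free, non-regular constituents included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given two irreducible representations of a group, one would like to know how often a third occurs in their tensor product. For $\GL_2(\F_q)$ this can be worked out from the character table; see \cite{AP,GH}. For $\GL_2$ over a $p$-adic field, Prasad \cite{Pr} proved that invariant trilinear forms are unique up to a scalar. This article concerns the finite groups that lie between these two settings.

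Let $\co$ be a complete discrete valuation ring with uniformizer $\pi$ and residue field $\F_q$, where $q$ is odd. Let $\cO$ be its unramified quadratic extension, and put $\co_\ell=\co/\pi^\ell\co$ and $\cO_\ell=\cO/\pi^\ell\cO$. We write $\G$ for $\GL_2$ or for the unitary group $\GU_2$ attached to $\cO$. Let $K$ be the kernel of $\G(\co_\ell)\to\G(\co_{\ell-1})$, with $K=\G(\co_1)$ when $\ell=1$.

An irreducible representation $\rho$ of $\G(\co_\ell)$ is \textbf{regular} if $K$ does not act on it by scalars. These representations are constructed in \cite{St,KOS}. Each has one of three types $\ty(\rho)$, according to its dimension:
\begin{itemize}
\item cuspidal ($\cus$), of dimension $(q-1)q^{\ell-1}$;
\item split semisimple ($\sps$), of dimension $(q+1)q^{\ell-1}$;
\item split non-semisimple ($\sns$), of dimension $(q^2-1)q^{\ell-2}$ if $\ell\ge2$, and $q$ if $\ell=1$.
\end{itemize}
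Write $g_{\lambda\mu}^\nu$ for the multiplicity of $\nu$ in $\lambda\otimes\mu$. The following is the main theorem of Gupta, Hassain and Singla \cite[Theorem~1.1]{GHS}.

\begin{thm}\label{thm:main}
Let $\lambda,\mu,\nu$ be regular representations of $\G(\co_\ell)$, where $\ell\ge1$.
\begin{enumerate}
\item If one of them is cuspidal, then $g_{\lambda\mu}^\nu\le1$.
\item If exactly two types occur among them, then $g_{\lambda\mu}^\nu\le2$, and the value $2$ requires two of them to be of type $\sps$ and the third of type $\sns$.
\item If all are of type $\sps$, then $g_{\lambda\mu}^\nu\le\ell+1$.
\end{enumerate}
\end{thm}

We prove it in the following stronger form, which allows non-regular representations.

\begin{thm}\label{thm:strong}
Let $\lambda,\mu,\nu$ be irreducible representations of $\G(\co_\ell)$, where $\ell\ge1$.
\begin{enumerate}
\item If one of them is cuspidal, then $g_{\lambda\mu}^\nu\le1$.
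\item If one is of type $\sps$ and each of the other two is of type $\sns$ or non-regular, then $g_{\lambda\mu}^\nu\le1$.
\item If two are of type $\sps$ and the third is of type $\sns$, then $g_{\lambda\mu}^\nu\le2$.
\item If all are of type $\sps$, then $g_{\lambda\mu}^\nu\le\ell+1$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} is immediate from this, as are \cite[Corollary~1.2 and Theorem~1.5(1)--(4)]{GHS}. Part (1) says that the tensor product of a cuspidal representation with any irreducible representation is multiplicity free. For two cuspidal factors, \cite{GHS} proves this only for the regular part, and the full statement appears to be new.

We also recover the results on three representations of type $\sns$ in \cite[Theorems~1.3 and~1.5(5)]{GHS}.

\begin{thm}\label{thm:sns}
\begin{enumerate}
\item If $\ell=1$ and $\lambda,\mu,\nu$ are of type $\sns$, then $g_{\lambda\mu}^\nu\le1$.
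\item If $\ell\ge2$, there is a representation $\rho$ of type $\sns$ with $g_{\rho\rho}^\rho\ge(q-2)q^{\lfloor\ell/2\rfloor-1}$.
\end{enumerate}
\end{thm}

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{GHS}. It realizes the factors as induced representations, classifies double cosets for each pair of types, and compares the resulting Mackey summands. For odd $\ell$ it needs Heisenberg lifts, and the unitary group needs its own computations throughout. We replace this by three steps.
\begin{itemize}
\item[(A)] After a conjugation, $\GU_2(\co_\ell)$ and $\GL_2(\co_\ell)$ generate the same group with the scalar matrices. So it is enough to treat $\GL_2$.
\item[(B)] If a factor is cuspidal, Gelfand's trick applies to the adjugate anti-involution. Some double cosets are not stable under it, but cuspidality expresses their contribution through stable ones.
\item[(C)] If a factor is of type $\sps$, we restrict the other two to the Borel subgroup. Each becomes the sum of at most one irreducible representation and a small remainder that is easy to control.
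\end{itemize}
Besides general facts on representations of finite groups, we assume only the list of irreducible representations of $\GL_2(\F_q)$, and that only for $\ell=1$. No result of \cite{GHS} is used.

Several of the ideas have a history. The use of an anti-involution to bound tensor product multiplicities goes back to Wigner \cite{Wi}. Prasad \cite{Pr} used the adjugate in this way for $\GL_2$ and quaternion algebras over local fields (see also \cite{Gr}), and he treated principal series by restriction to the Borel subgroup. His work is the model for (B) and (C). What we add in (B) is Lemma~\ref{lem:pairs}, which deals with the degenerate pairs over $\co_\ell$. Step (A) applies the familiar description of the unitary similitude group in two variables, and is an instance of isoclinism \cite{Ha}.

Lemma~\ref{lem:whittaker} is the uniqueness of Whittaker models, due to Gelfand and Graev for $\ell=1$; see \cite{Hi,PS} for $\ell\ge2$. The dimension formulas and the realization of type $\sps$ as principal series are also known; see \cite{St,GS}, the second of which studies restriction to the Borel subgroup. We include short proofs of these facts. The example in Theorem~\ref{thm:sns}(2) is that of \cite[Section~9]{GHS}, with a shorter verification.

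Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:unitary} carries out (A). Section~\ref{sec:borel} describes restrictions to the Borel subgroup. Steps (B) and (C) occupy Sections~\ref{sec:cus} and~\ref{sec:ss}. Theorem~\ref{thm:sns} is proved in Section~\ref{sec:sns}, and Section~\ref{sec:further} contains some closing remarks.

\section{Notation}\label{sec:notation}

Representations are complex and finite dimensional, and a character is a one dimensional representation. We put
\[
m(\lambda,\mu,\nu)=\dim(\lambda\otimes\mu\otimes\nu)^{\G(\co_\ell)},\qquad\text{so that}\qquad g_{\lambda\mu}^\nu=m(\lambda,\mu,\nu^\vee).
\]
Duality preserves regularity and type. Hence it suffices to prove the upper bounds for $m$, which is symmetric in its arguments.

For $\ell\ge2$, the characters of $K$ that occur in an irreducible representation correspond to one conjugacy class in the Lie algebra over $\F_q$. The usual definition of regularity asks that this class be non-scalar. That happens exactly when the class has more than one element, so the usual definition agrees with ours.

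We write $G=\GL_2(\co_\ell)$. Its upper triangular, diagonal and scalar subgroups are $B$, $T$ and $Z$. Put
\[
w=\smat0110,\quad E=\smat0100,\quad u(x)=1+xE,\quad U=u(\co_\ell),\quad N=U\cap K,\quad D=T\cap K.
\]
Thus $N=u(\pi^{\ell-1}\co_\ell)$ is normal in $B$. The sign $\equiv$ means congruence modulo $\pi$. Fix an additive character $\psi$ of $\co_\ell$ that is non-trivial on $\pi^{\ell-1}\co_\ell$.

Characters of $T$ are viewed as characters of $B$ trivial on $U$. For a character $\chi$ of $T$ or $D$, let $\chi^w(t)=\chi(wtw)$. We call a character $\chi$ of $T$ an \textbf{$\sps$-character} if $\chi|_D\ne\chi^w|_D$. Put
\[
I(\chi)=\ind_B^G\chi,\qquad M(\chi)=\ind_{TN}^B\chi\cong\chi\otimes\CC[\co_\ell/\pi^{\ell-1}\co_\ell].
\]
On $\co_\ell/\pi^{\ell-1}\co_\ell$, the group $U$ acts by translations and $\smat a00d$ acts by multiplication by $a/d$. So $M(\chi)$ has dimension $q^{\ell-1}$, the group $N$ acts on it trivially, $D$ acts on it by $\chi$, and $M(\chi)^U\cong\chi$.

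We shall use Gelfand's trick twice, in the following form.

\begin{lemma}\label{lem:gelfand}
Let $\Gamma$ be a finite group and $f\in\CC[\Gamma]$ an idempotent. Suppose that $f\CC[\Gamma]f$ is spanned by elements fixed by a linear anti-automorphism $\tau$ of $\CC[\Gamma]$. Then $\dim fV\le1$ for every irreducible representation $V$ of $\Gamma$.
\end{lemma}

\begin{proof}
For $x,y\in f\CC[\Gamma]f$ we have $xy=\tau(xy)=yx$. By Burnside's theorem this commutative algebra maps onto $\mathrm{End}_\CC(fV)$.
\end{proof}

\section{Reduction to $\GL_2$}\label{sec:unitary}

Let $x\mapsto x^\circ$ be the non-trivial automorphism of $\cO$ over $\co$, and let $\varepsilon$ be a unit with $\varepsilon^\circ=-\varepsilon$. The group $\GU_2(\co_\ell)$ consists of the $g\in\GL_2(\cO_\ell)$ with $(g^\circ)^{\mathsf T}wg=w$. The change of basis $\smat100\varepsilon$ replaces $w$ by $\varepsilon J$, where $J=\smat01{-1}0$. Since $g^{\mathsf T}Jg=\det(g)J$ for every $g$, it identifies $\GU_2(\co_\ell)$ with
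\[
G'=\{g\in\GL_2(\cO_\ell)\mid g=\det(g)\,g^\circ\}.
\]
In this section $K\subseteq G$ and $K'\subseteq G'$ denote the two congruence kernels, and $C=\cO_\ell^\times$ is the group of scalar matrices.

\begin{lemma}\label{lem:scalars}
We have $CG=CG'$ and $CK=CK'$.
\end{lemma}

\begin{proof}
Let $g\in G$. The norm of an unramified extension is surjective on units, so there is $z\in C$ with $zz^\circ\det(g)=1$. Then $zg\in G'$. Conversely, let $g\in G'$ and let $z$ be a unit entry of $g$. Then $z=\det(g)z^\circ$, so $z^{-1}g$ is fixed by $\circ$ and lies in $G$. This also gives the second equality if $\ell=1$.

If $\ell\ge2$ and $g$ is congruent to $1$ modulo $\pi^{\ell-1}$, we can take $z\in1+\pi^{\ell-1}\cO_\ell$ in both steps. In the first step this is because the norm maps this group onto $1+\pi^{\ell-1}\co_\ell$. In the second we take $z=g_{11}$.
\end{proof}

\begin{proposition}\label{prop:transfer}
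Let $\lambda,\mu,\nu$ be irreducible representations of one of the groups $G,G'$, with $g_{\lambda\mu}^\nu\neq0$. Then the other group has irreducible representations $\lambda',\mu',\nu'$ with $g_{\lambda'\mu'}^{\nu'}=g_{\lambda\mu}^\nu$, each having the same dimension and regularity as its counterpart. If $\lambda=\mu=\nu$ has trivial central character, we can take $\lambda'=\mu'=\nu'$.
\end{proposition}

\begin{proof}
The central characters satisfy $\omega_\lambda\omega_\mu=\omega_\nu$. Extend $\omega_\lambda$ and $\omega_\mu$ to $C$, extending a trivial character trivially, and extend $\omega_\nu$ by the product of these extensions. This extends $\lambda,\mu,\nu$ to $CG=CG'$. Now restrict them to the other group.

Since $C$ acts by scalars, irreducibility is preserved, and so is regularity because $CK=CK'$. Since $C$ acts by the same character on $\nu$ and on $\lambda\otimes\mu$, the space of intertwiners between them is unchanged.
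\end{proof}

It therefore suffices to prove Theorems~\ref{thm:strong} and~\ref{thm:sns} for $G=\GL_2(\co_\ell)$, provided that our example in Theorem~\ref{thm:sns}(2) has trivial central character. We work with this group from now on.

\section{Restriction to the Borel subgroup}\label{sec:borel}

For a representation $V$ of $G$, let $V_*$ be the sum of the eigenspaces of $U$ on which $N$ acts non-trivially. Then $V=V^N\oplus V_*$ as a representation of $B$.

\begin{lemma}\label{lem:whittaker}
Let $V$ be irreducible with $V_*\ne0$. Then $V_*$ is an irreducible representation of $B$ of dimension $(q-1)q^{\ell-1}$, and its restriction to $T$ is multiplicity free.
\end{lemma}

\begin{proof}
Let $f\in\CC[U]$ be the idempotent with $u(x)f=\psi(x)f$ for all $x$. The anti-involution $\smat abcd\mapsto\smat dbca$ fixes $f$. We show that it fixes $fgf$ for every $g=\smat abcd\in G$.

If $a-d=cx$ for some $x$, then $gu(x)$ has equal diagonal entries, so $fgf=\psi(-x)fgu(x)f$ is fixed. Otherwise $c$ is not a unit, $d$ is a unit, and $\{(a/d-1)x\mid cx=0\}$ is a non-zero ideal. So there is $x$ with $cx=0$ and $\psi(ax/d)\ne\psi(x)$. Then $gu(x)=u(ax/d)g$, which forces $fgf=0$. By Lemma~\ref{lem:gelfand}, $\dim fV\le1$.

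The characters of $U$ that are non-trivial on $N$ are $u(x)\mapsto\psi(tx)$ for $t\in\co_\ell^\times$, and $T/Z$ permutes them simply transitively. Hence each occurs exactly once in $V_*$. It follows that $V_*$ is irreducible of dimension $|\co_\ell^\times|$, and that $V_*|_T\cong\ind_Z^T\omega$, where $\omega$ is the central character of $V$.
\end{proof}

\begin{proposition}\label{prop:borel}
Let $V$ be an irreducible representation of $G$.
\begin{enumerate}
\item If $V$ is cuspidal, then $V^N=0$.
\item If $V$ is of type $\sns$ or non-regular, then $D$ acts on $V^N$ by a single $w$-invariant character. If $V$ is of type $\sns$, then $V^N|_T$ is multiplicity free.
\item The representations of type $\sps$ are the $I(\chi)$ with $\chi$ an $\sps$-character. For these,
\[
I(\chi)^N\cong M(\chi)\oplus M(\chi^w).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $\ell=1$ we have $N=U$ and $D=T$, and the proposition restates the classical list of irreducible representations \cite{Pi}. That list consists of:
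\begin{itemize}
\item the characters $\eta\circ\det$;
\item the twists $\St\otimes(\eta\circ\det)$, where $I(1)=1\oplus\St$ and $\St^U$ is the trivial character of $T$;
\item the $I(\chi)$ with $\chi\ne\chi^w$, for which $I(\chi)^U\cong\chi\oplus\chi^w$;
\item the representations of dimension $q-1$, which have no non-zero $U$-fixed vector.
\end{itemize}

Let $\ell\ge2$. The characters of $K$ are $\psi_A(1+\pi^{\ell-1}X)=\psi(\pi^{\ell-1}\tr(AX))$ for $A\in M_2(\F_q)$. The character $\psi_A$ is trivial on $N$ exactly when $A$ is upper triangular, and $\psi_A|_D$ records the diagonal of $A$. By Clifford's theorem, the $A$ occurring in $V$ form one conjugacy class $\Omega$, and all have the same multiplicity. The non-scalar classes are as follows.
\[
\begin{array}{l|c|c}
\text{eigenvalues}&|\Omega|&\text{upper triangular elements}\\\hline
\text{not in }\F_q&q^2-q&0\\
\text{distinct, in }\F_q&q^2+q&2q\\
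\text{repeated}&q^2-1&q-1
\end{array}
\]
In each row, $q^2-q$ elements are not upper triangular, and their eigenspaces make up $V_*$. By Lemma~\ref{lem:whittaker}, the common multiplicity is $q^{\ell-2}$, so $\dim V=|\Omega|q^{\ell-2}$. The three rows therefore correspond to the types $\cus$, $\sps$ and $\sns$, in this order. This proves (1).

In (2), every upper triangular $A\in\Omega$ has both diagonal entries equal to the unique eigenvalue, which gives the first claim. For type $\sns$ such an $A$ is not diagonal, so $wAw$ is not upper triangular. Hence $wV^N\subseteq V_*$, and the second claim follows from Lemma~\ref{lem:whittaker}.

For (3), let $\chi$ be an $\sps$-character. By Frobenius reciprocity, every irreducible constituent of $I(\chi)$ contains $\chi$ on restriction to $B$, so it is of type $\sps$ by (1) and (2). Its dimension is then $(q+1)q^{\ell-1}=[G:B]$, so $I(\chi)$ is irreducible. The functions supported on $BwB$ give inclusions of representations of $B$
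\[
I(\chi)\supseteq\ind_T^B\chi^w\supseteq M(\chi^w)\supseteq\chi^w.
\]
By Frobenius reciprocity again, $I(\chi)\cong I(\chi^w)$, so $I(\chi)$ also contains $M(\chi)$. The group $D$ acts on $M(\chi)$ and $M(\chi^w)$ by different characters, and $\dim I(\chi)^N=2q^{\ell-1}$. This gives the stated decomposition. In particular, $I(\chi)^U\cong\chi\oplus\chi^w$.

It remains to see that every representation of type $\sps$ arises in this way. Let $\Omega$ be the class of a non-scalar diagonal matrix $A$. The $[T:D]$ extensions $\chi$ of $\psi_A|_D$ to $T$ give representations $I(\chi)$ lying over $\Omega$. They are pairwise inequivalent, by the formula for $I(\chi)^U$. The squares of their dimensions add up to
\[
[T:D]\,[G:B]^2=(q^2-1)^2q^{4\ell-6}=|\Omega|\,[G:K].
\]
The right side is the dimension of the part of $\CC[G]$ lying over $\Omega$. So no other irreducible representation lies over $\Omega$.
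\end{proof}

\section{Proof of Theorem~\ref{thm:strong}(1)}\label{sec:cus}

The adjugate $\bar X=\tr(X)-X$ is an anti-involution of the algebra of $2\times2$ matrices. It preserves $G$ and commutes with conjugation. We let $G$ act on pairs by simultaneous conjugation, and call $(g,h)\in G\times G$ \textbf{symmetric} if it is conjugate to $(\bar g,\bar h)$.

\begin{lemma}\label{lem:pairs}
\begin{enumerate}
\item Every $h\in G$ is conjugate to $\bar h$.
\item Every non-symmetric pair has a conjugate $(g,h)$ such that, for each $n\in N$, the pair $(ng,h)$ is either symmetric or conjugate to $(g,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=a+bY$, where $a,b\in\co_\ell$ and $Y$ is not scalar modulo $\pi$. Then $Y$ has a cyclic vector. So its centralizer is $\co_\ell+\co_\ell Y$, and it is conjugate to the companion matrix of its characteristic polynomial. The same holds for $\bar Y$, which has the same characteristic polynomial. An element conjugating $Y$ to $\bar Y$ conjugates every $X\in\co_\ell+\co_\ell Y$ to $\bar X$. This proves (1), and shows that
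\begin{equation}\label{eq:commuting}
(g,h)\text{ is symmetric whenever $g$ commutes with }Y.
\end{equation}

Now let $(g,h)$ be non-symmetric. Lift $g$ and $Y$ to matrices over $\co$. By \eqref{eq:commuting},
\[
Yg-gY=\pi^kS,\qquad\text{with }0\le k<\ell\text{ and }S\not\equiv0.
\]
Since $\co$ is a domain, $\tr(S)=\tr(Sg)=\tr(SY)=0$. We now reduce these identities to $\co_\ell$. If $\tr(S)=\tr(SX)=0$, then $SX=-\overline{SX}=-\bar X\bar S=\bar XS$. Hence $Sg=\bar gS$ and $Sh=\bar hS$. As $(g,h)$ is not symmetric, $S$ is not invertible. So $S$ is non-zero and nilpotent modulo $\pi$, and after a conjugation we may assume that $S\equiv E$.

The trace conditions now say that $g$ and $Y$ are upper triangular modulo $\pi$. Subtracting a scalar from $Y$, which does not change $S$, we may assume that $Y\equiv\smat y*00$. Then $SY\equiv0$ and $YS\equiv yS$. Also $Eg\equiv g_{22}S$ with $g_{22}$ a unit, so the coset $Ng$ consists of the matrices
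\[
g_t=g+t\pi^{\ell-1}S,\qquad t\in\co_\ell.
\]
Put $x=1+t\pi^{\ell-1-k}Y$ and $\delta=1+t\pi^{\ell-1-k}y$. Then $x$ commutes with $h$, we have $\det(x)\equiv\delta$, and
\[
xg=gx+t\pi^{\ell-1}S=g_tx,\qquad Yg_t-g_tY=\delta\pi^kS.
\]
If $\delta$ is a unit, then $x$ conjugates $(g,h)$ to $(g_t,h)$. If not, then $k=\ell-1$ and $\delta\pi^k=0$, so $(g_t,h)$ is symmetric by \eqref{eq:commuting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}(1)]
We may assume that $\lambda$ is cuspidal. In $\CC[G^3]$ consider the idempotents
\[
e=\frac{\dim\lambda}{|G|}\sum_{g\in G}\tr\lambda(g^{-1})\,(g,1,1),\qquad P=\frac1{|G|}\sum_{g\in G}(g,g,g),\qquad f=eP.
\]
Here $e$ is central. On the irreducible representation $\lambda\boxtimes\mu\boxtimes\nu$ of $G^3$, the idempotent $f$ has rank $m(\lambda,\mu,\nu)$. The algebra $f\CC[G^3]f$ is spanned by the elements
\[
F(g,h)=f\,(g,h,1)\,f,
\]
and $F(g,h)$ depends only on the conjugacy class of the pair $(g,h)$.

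Let $\tau$ be the anti-automorphism of $\CC[G^3]$ given by the adjugate in each coordinate. It fixes $P$, and it fixes $e$ by Lemma~\ref{lem:pairs}(1). Thus $\tau F(g,h)=F(\bar g,\bar h)$, and $\tau$ fixes $F(g,h)$ for every symmetric pair.

Suppose that $(g,h)$ is not symmetric, and choose it within its class as in Lemma~\ref{lem:pairs}(2). Since $\lambda^N=0$ by Proposition~\ref{prop:borel}(1), we have $e\sum_{n\in N}(n,1,1)=0$. Therefore
\[
\sum_{n\in N}F(ng,h)=0.
\]
At least one term of this sum equals $F(g,h)$, and every other term either equals $F(g,h)$ or is fixed by $\tau$. Hence $F(g,h)$ is fixed by $\tau$ in this case too. Lemma~\ref{lem:gelfand} now gives $m(\lambda,\mu,\nu)\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}(2)--(4)}\label{sec:ss}

Let $\chi$ be any character of $T$, and let $\mu,\nu$ be irreducible representations of $G$. By Frobenius reciprocity, $m(I(\chi),\mu,\nu)=\dim(\chi\otimes\mu\otimes\nu)^B$. The group $N$ fixes no non-zero vector of $\mu^N\otimes\nu_*$ or of $\mu_*\otimes\nu^N$. So, by Lemma~\ref{lem:whittaker} and Schur's lemma,
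\begin{equation}\label{eq:split}
m(I(\chi),\mu,\nu)=\dim(\chi\otimes\mu_*\otimes\nu_*)^B+r\le1+r,\qquad\text{where }r=\dim(\chi\otimes\mu^N\otimes\nu^N)^B.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:strong}(2)]
By Proposition~\ref{prop:borel}(3), we may take $\lambda=I(\chi)$ with $\chi$ an $\sps$-character. By Proposition~\ref{prop:borel}(2), $D$ acts on $\mu^N\otimes\nu^N$ by a $w$-invariant character. Since $\chi|_D$ is not $w$-invariant, $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}(3)--(4)]
We may take $\lambda=I(\chi)$ and $\mu=I(\xi)$, where $\chi$ and $\xi$ are $\sps$-characters. As $\mu^N\cong M(\xi)\oplus M(\xi^w)$, Frobenius reciprocity gives
\begin{equation}\label{eq:two}
r=\dim(\chi\xi\otimes\nu^N)^T+\dim(\chi\xi^w\otimes\nu^N)^T.
\end{equation}
By Proposition~\ref{prop:borel}, the characters of $D$ in $\nu^N$ form a single orbit under $w$. If both terms of \eqref{eq:two} were non-zero, then on $D$ we would have $\chi\xi=\chi\xi^w$ or $\chi\xi=\chi^w\xi$. Both are impossible for $\sps$-characters. Hence $r$ is at most the largest multiplicity of a character of $T$ in $\nu^N$.

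If $\nu$ is of type $\sns$, then $r\le1$ by Proposition~\ref{prop:borel}(2), and \eqref{eq:split} proves (3).

If $\nu=I(\theta)$ is of type $\sps$, then a character of $T$ occurs in at most one of $M(\theta)$ and $M(\theta^w)$, as we see by restricting to $D$. Now $T$ has $\ell$ orbits on $\co_\ell/\pi^{\ell-1}\co_\ell$, and a transitive permutation representation of an abelian group is multiplicity free. So $r\le\ell$, and \eqref{eq:split} proves (4).
\end{proof}

This completes the proof of Theorem~\ref{thm:strong}, and hence of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:sns}}\label{sec:sns}

\begin{proof}[Proof of Theorem~\ref{thm:sns}(1)]
After moving all twists to one factor, we must bound $m(\St,\St,\nu)$ for $\nu=\St\otimes(\eta\circ\det)$. Since $I(1)=1\oplus\St$, formula \eqref{eq:split} with $\chi=1$ gives
\[
m(1,\St,\nu)+m(\St,\St,\nu)\le1+r.
\]
If $\eta\ne1$, then $r=0$. If $\eta=1$, then $r=1=m(1,\St,\nu)$. In both cases $m(\St,\St,\nu)\le1$.
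\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sns}(2)]
Put $\ell_1=\lfloor\ell/2\rfloor$ and $\ell_2=\lceil\ell/2\rceil$. The group
\[
H=\left\{\smat abcd\in G\ \middle|\ c\in\pi^{\ell_2}\co_\ell,\ a-d\in\pi^{\ell_1}\co_\ell\right\}
\]
contains $ZK$ and has index $(q+1)q^{\ell_2-1}\cdot(q-1)q^{\ell_1-1}=(q^2-1)q^{\ell-2}$. For two elements of $H$, with entries $a,b,c,d$ and $a',b',c',d'$, we have
\[
\frac{ca'+dc'}{aa'+bc'}=\frac{ca'+ac'}{aa'}=\frac ca+\frac{c'}{a'}.
\]
Hence $\phi_t\left(\smat abcd\right)=\psi(tc/a)$, for $t\in\co_{\ell_1}$, defines distinct characters of $H$, with $\phi_s\phi_t=\phi_{s+t}$.

Let $\rho=\ind_H^G\phi_1$. Its central character is trivial. Since $\phi_1|_K=\psi_E$, every irreducible constituent of $\rho$ is of type $\sns$, by the table in Section~\ref{sec:borel}. Comparing dimensions, we see that $\rho$ is irreducible.

The group $T$ normalizes $H$ and permutes the $\phi_t$ with $t\in\co_{\ell_1}^\times$ transitively. So $\rho|_H$ contains all of them. By Frobenius reciprocity,
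\[
g_{\rho\rho}^\rho=\dim\mathrm{Hom}_H(\phi_1,\rho\otimes\rho)\ge\#\{(s,t)\in\co_{\ell_1}^\times\times\co_{\ell_1}^\times\mid s+t=1\}=(q-2)q^{\ell_1-1}.\qedhere
\]
\end{proof}

\section{Further discussion and questions}\label{sec:further}

Formula \eqref{eq:split} also gives exact values. For regular $V$, the proof of Lemma~\ref{lem:whittaker} shows that $V_*\cong\ind_{ZU}^B(\omega\otimes\psi)$ depends only on the central character $\omega$. So the first term of \eqref{eq:split} equals $1$ precisely when $\mu$ and $\nu$ are regular and the product of the three central characters is trivial.

For example, the tensor product of a cuspidal and a split semisimple representation is the sum of all regular representations with the appropriate central character, each taken once. Likewise, if $\ell\ge2$ and $\chi$ is an $\sps$-character, then so is $\chi^{-2}$, and \eqref{eq:two} gives $m(I(\chi),I(\chi),I(\chi^{-2}))=\ell+1$. The sharpness of this bound was observed in \cite[Section~8]{GHS}.

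For $\ell\ge2$, Sections~\ref{sec:borel}--\ref{sec:sns} never use that $q$ is odd. Theorem~\ref{thm:strong} therefore holds for $\GL_2(\co_\ell)$, $\ell\ge2$, in residue characteristic two as well.

Two questions remain. Theorem~\ref{thm:strong}(1) does not say which constituents occur when neither factor is of type $\sps$. Also, we do not determine the largest multiplicity for three representations of type $\sns$ when $\ell\ge2$.

\end{document}
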